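\documentclass[11pt]{amsart}
\usepackage[margin=1.4in]{geometry}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\omin}{\otimes_{\mathrm{min}}}
\newcommand{\omax}{\otimes_{\mathrm{max}}}
\newcommand{\oc}{\otimes_{\mathrm{c}}}
\newcommand{\oer}{\otimes_{\mathrm{er}}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[Injectivity and $C^*$-Nuclear Operator Systems]{Injectivity Characterizations of $C^*$-Nuclear Operator Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
To an operator system $\cl S$ we attach a von Neumann algebra $\cl N(\cl S)$, equal to the bidual when $\cl S$ is a $C^*$-algebra, and we show that $\cl S$ is $C^*$-nuclear exactly when $\cl N(\cl S)$ is injective. We deduce that $(\mathrm{er},\mathrm{c})$-nuclearity is the same as $C^*$-nuclearity, and that it may be tested against one $9$-dimensional operator system. We then give applications to inductive limits, monotone sequences of matrix ranges, and non self-adjoint operator algebras.
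\end{abstract}

\maketitle

\section{Introduction}

A $C^*$-algebra $\cl A$ is nuclear if and only if $\cl A^{**}$ is injective, and this happens if and only if the maximal tensor product with $\cl A$ preserves inclusions of $C^*$-algebras. These equivalences come from the work of Lance, Effros, Choi, and Connes \cite{La, EL, CE2, Co}, and they explain why nuclearity passes to quotients and inductive limits. In this paper, we prove the corresponding theorem for operator systems.

Kavruk, Paulsen, Todorov, and Tomforde \cite{KPTT1} introduced five tensor products of operator systems, ordered as
\[ \mathrm{min} \;\leq\; \mathrm{el}, \ \mathrm{er} \;\leq\; \mathrm{c} \;\leq\; \mathrm{max}. \]
An operator system $\cl S$ is {\bf $(\alpha,\beta)$-nuclear} if $\cl S \otimes_\alpha \cl T = \cl S \otimes_\beta \cl T$ for every operator system $\cl T$. It is {\bf $C^*$-nuclear} if $\cl S \omin \cl B = \cl S \omax \cl B$ for every unital $C^*$-algebra $\cl B$. There are nine comparable pairs $(\alpha, \beta)$, and the problem of identifying the resulting properties was taken up in \cite{KPTT1, KPTT2}. Eight of the answers are known.

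\begin{center}
\medskip
\begin{tabular}{lll}
(min, el) & $1$-exactness & \cite{KPTT2} \\
(min, er) & the local lifting property (OSLLP) & \cite{KPTT2} \\
(min, c) & $C^*$-nuclearity & \cite{KPTT1} \\
(min, max) & approximate factorization through matrices & \cite{HP} \\
(el, c) & the double commutant expectation property & \cite{KPTT2} \\
(el, max) & the weak expectation property (WEP) & \cite{KPTT2, Han} \\
(c, max) & $\cl S^{**}$ is a $C^*$-algebra & \cite{Ka3} \\
(er, max) & the same as (min, max) & \cite{Ka3}
\end{tabular}
\medskip
\end{center}

To our knowledge, the remaining pair (er, c) has not been identified, even in finite dimensions. The closest result is Kavruk's theorem in the last row. There, the hypothesis forces $\cl S^{**}$ to be a von Neumann algebra. No such reduction is available for (er, c), since this property holds for systems such as $\mathrm{span}\{1, z, \bar z\} \subseteq C(\mathbb T)$. We therefore construct a von Neumann algebra $\cl N(\cl S)$ to take the place of the bidual, and we prove the following.

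\begin{thm}\label{thm:main}
There is a $9$-dimensional operator system $\cl R$ such that, for every operator system $\cl S$, the following are equivalent.
\begin{enumerate}
\item $\cl S$ is $C^*$-nuclear.
\item $\cl S$ is $(\mathrm{er},\mathrm{c})$-nuclear.
\item $\cl S \oer \cl R = \cl S \oc \cl R$.
\item $\cl S \omin \cl E = \cl S \oc \cl E$ for every operator subsystem $\cl E$ of a matrix algebra.
\item For every unital inclusion $\cl B \subseteq \cl C$ of $C^*$-algebras, the map $\cl S \omax \cl B \to \cl S \omax \cl C$ is a complete order embedding.
\item $\cl N(\cl S)$ is injective.
\end{enumerate}
\end{thm}

In particular, (er, c)-nuclearity implies both $1$-exactness and the OSLLP. Its mirror image (el, c) implies neither, as $B(\ell^2)$ shows. In section \ref{sec:tight}, we review the tensor products and construct $\cl N(\cl S)$, using the notion of unique tight extension due to Clou\^atre and Thompson \cite{CT}. Section \ref{sec:inj} contains the proof of Theorem \ref{thm:main} and a version for operator algebras. In section \ref{sec:limits}, we obtain permanence properties of $C^*$-nuclearity and a Dini theorem for matrix ranges.

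\section{Tensor products and tight representations}\label{sec:tight}

All $C^*$-algebras and $*$-homomorphisms are unital, UCP stands for unital completely positive, and no separability is assumed. If $\phi$ is a UCP map into a dual operator system, then $\widetilde\phi$ denotes its normal extension to the bidual.

We need the following facts from \cite{KPTT1} (see also \cite{Ka1}). The minimal tensor product is the spatial one, and it preserves inclusions. An element $t$ is positive in $\cl S \omax \cl T$ if, for each $\varepsilon > 0$, we may write
\begin{equation}\label{eq:max} t + \varepsilon 1 = \sum_{i,j=1}^r s_{ij} \otimes y_{ij}, \hspace{.3in} (s_{ij}) \in M_r(\cl S)^+, \quad (y_{ij}) \in M_r(\cl T)^+. \end{equation}
It is positive in $\cl S \oc \cl T$ if its image under $s \otimes y \mapsto \phi(s)\psi(y)$ is positive whenever $\phi$ and $\psi$ are completely positive maps into $B(\cl H)$ with commuting ranges. For any embedding $\cl T \subseteq B(\cl K)$, the structure $\cl S \oer \cl T$ is the one inherited from $\cl S \omax B(\cl K)$, and el is defined symmetrically.

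The universal $C^*$-algebra $C^*_u(\cl S)$ is generated by $\cl S$, and every UCP map from $\cl S$ into a $C^*$-algebra extends to a $*$-homomorphism on it. If $\cl B$ is a $C^*$-algebra, then there are complete order inclusions
\begin{equation}\label{eq:universal} \cl S \oc \cl B = \cl S \omax \cl B \subseteq C^*_u(\cl S) \omax \cl B, \hspace{.3in} \cl S \oc \cl T \subseteq \cl S \omax C^*_u(\cl T). \end{equation}

It will be useful to allow other algebras generated by $\cl S$. By a {\bf cover}, we mean a $C^*$-algebra $\cl A$ which contains $\cl S$ as an operator subsystem and is generated by it.

\begin{defn}
Let $\cl A$ be a cover of $\cl S$, and let $\pi$ be a $*$-homomorphism from $\cl A$ onto a weak$^*$ dense subalgebra of a von Neumann algebra $\cl M$. We call $\pi$ {\bf tight} if it is the only UCP map $\cl A \to \cl M$ which agrees with $\pi$ on $\cl S$.
\end{defn}

This is the unique tight extension property of \cite{CT}, introduced there to amend Arveson's hyperrigidity conjecture. It is weaker than the usual unique extension property, in which the extension may take values anywhere in $B(\cl H)$. The next result shows that there are enough tight representations, much as \cite{DM} does for the usual property. Its proof adapts the semigroup construction of Hamana's injective envelope \cite{Ham, Si} to normal maps.

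\begin{thm}\label{thm:envelope}
Let $\cl A$ be a cover of $\cl S$. There are a von Neumann algebra $\cl N$ and a tight representation $\pi_{\cl S}: \cl A \to \cl N$ with the following properties.
\begin{enumerate}
\item If $\phi$ is a UCP map from $\cl A$ into a von Neumann algebra $\cl M$, then there is a normal UCP map $\theta: \cl N \to \cl M$ such that $\theta \circ \pi_{\cl S}$ and $\phi$ agree on $\cl S$.
\item If $\pi: \cl A \to \cl M$ is tight, then $\pi = \theta \circ \pi_{\cl S}$ for a normal $*$-homomorphism $\theta$ of $\cl N$ onto $\cl M$.
\end{enumerate}
\end{thm}
\begin{proof}
Let $G$ be the semigroup of normal UCP maps $\cl A^{**} \to \cl A^{**}$ which fix $\cl S$ pointwise. Restriction identifies $G$ with the set of UCP maps $\cl A \to \cl A^{**}$ fixing $\cl S$. Hence $G$ is compact and convex in the topology of pointwise weak$^*$ convergence on $\cl A$. For fixed $\Phi \in G$, the map $\Psi \mapsto \Phi\Psi$ is affine, and it is continuous because $\Phi$ is normal.

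By Zorn's lemma, there is a minimal nonempty closed convex set $J \subseteq G$ with $JG \subseteq J$. For $X \in J$, the set $XG \subseteq J$ has the same properties, so $XG = J$. Given $\Phi \in J$, the Markov--Kakutani theorem provides $X \in J$ with $\Phi X = X$. Multiplying on the right by members of $G$ gives
\[ \Phi\Psi = \Psi \hspace{.3in} \text{for all } \Phi, \Psi \in J. \]
Thus, the members of $J$ are idempotents with a common range $\cl N$, which is weak$^*$ closed and contains $\cl S$.

Fix $\Phi \in J$. By \cite[Theorem 3.1]{CE1}, the operator system $\cl N$ is a $C^*$-algebra under the product $x \circ y = \Phi(xy)$. This product does not depend on $\Phi$, since a unital complete order isomorphism of $C^*$-algebras is multiplicative. As $\cl N$ is a dual space, it is a von Neumann algebra, with the weak$^*$ topology inherited from $\cl A^{**}$. For $s \in \cl S$, we have
\[ \Phi(s^*s) = s^* \circ s = \Phi(s)^* \circ \Phi(s). \]
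Since $\cl S$ is self-adjoint, it lies in the multiplicative domain of $\Phi: \cl A^{**} \to \cl N$. But $\cl S$ generates $\cl A$, so $\Phi$ is a normal $*$-homomorphism onto $\cl N$, determined by its values on $\cl S$. It follows that $J$ consists of a single map $E$, and therefore
\begin{equation}\label{eq:zero} E\Psi = E \hspace{.3in} \text{for all } \Psi \in G. \end{equation}

Set $\pi_{\cl S} = E|_{\cl A}$. If a UCP map $\psi: \cl A \to \cl N$ agrees with $\pi_{\cl S}$ on $\cl S$, then $\widetilde\psi$ belongs to $G$ and has range in $\cl N$. By (\ref{eq:zero}), $\widetilde\psi = E\widetilde\psi = E$, so $\pi_{\cl S}$ is tight.

For (1), let $\theta$ be the restriction of $\widetilde\phi$ to $\cl N \subseteq \cl A^{**}$. For (2), do the same with $\phi = \pi$. Tightness gives $\theta \circ \pi_{\cl S} = \pi$ on all of $\cl A$. By normality and density, $\theta$ is then multiplicative and surjective.
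\end{proof}

We write $\cl N(\cl S, \cl A)$ for this algebra, which is unique by (2), and we set
\[ \cl N(\cl S) := \cl N(\cl S, C^*_u(\cl S)). \]
Every UCP map from $\cl S$ into a von Neumann algebra extends to a normal UCP map on $\cl N(\cl S)$. By tightness, the only normal UCP map $\cl N(\cl S) \to \cl N(\cl S)$ fixing $\cl S$ is the identity. These two properties characterize $\cl N(\cl S)$, so in particular $\cl N(\cl B) = \cl B^{**}$ for a $C^*$-algebra $\cl B$.

\begin{exam}
Let $\cl S = \mathrm{span}\{1, z, \bar z\} \subseteq C(\mathbb T)$. A representation $\pi$ of $C^*_u(\cl S)$ is given by an arbitrary contraction $x = \pi(z)$, generating a von Neumann algebra $\cl M$. The Halmos dilation of $x$ is a unitary in $M_2(\cl M)$. Compressing the corresponding representation gives a UCP map $\psi: C^*_u(\cl S) \to \cl M$ with $\psi(z) = x$ and $\psi(z^*z) = \psi(zz^*) = 1$. Hence, if $\pi$ is tight, then $x$ is unitary. The converse follows from multiplicative domains, so $\cl N(\cl S) = C(\mathbb T)^{**}$.
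\end{exam}

\section{Injectivity, Inclusions, and $C^*$-Nuclearity}\label{sec:inj}

If $\cl A$ is a cover of $\cl S$ and $\cl B$ is a $C^*$-algebra, let $\cl S \otimes_{\cl A} \cl B$ denote $\cl S \otimes \cl B$ with the operator system structure inherited from $\cl A \omax \cl B$. We use two standard results about a von Neumann algebra $\cl M \subseteq B(\cl H)$, for which see \cite[\S 3.8 and \S 9.3]{BO}. First, $\cl M$ is injective if and only if $\cl M'$ is. Second, by Connes' theorem, if $\cl M$ is injective then there are nets of UCP maps $\alpha_i: \cl M \to M_{n_i}$ and $\beta_i: M_{n_i} \to \cl M$ with $\beta_i\alpha_i \to \id$ pointwise in the weak$^*$ topology.

The middle implication below is Lance's extension argument \cite{La} (see \cite[\S 3.6]{BO}). That argument requires both tensor factors to lie in a multiplicative domain, and tightness supplies this for the first factor.

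\begin{thm}\label{thm:cover}
If $\cl A$ is a cover of $\cl S$, then the following are equivalent.
\begin{enumerate}
\item $\cl S \omin \cl B = \cl S \otimes_{\cl A} \cl B$ for every $C^*$-algebra $\cl B$.
\item For every inclusion $\cl B \subseteq \cl C$ of $C^*$-algebras, the map $\cl S \otimes_{\cl A} \cl B \to \cl S \otimes_{\cl A} \cl C$ is a complete order embedding.
\item $\cl N(\cl S, \cl A)$ is injective.
\item[$(3')$] Every tight representation of $\cl A$ generates an injective von Neumann algebra.
\end{enumerate}
\end{thm}
\begin{proof}
The equivalence $(3) \iff (3')$ follows from Theorem \ref{thm:envelope}(2), as injectivity passes to direct summands. Write $\cl N = \cl N(\cl S, \cl A)$.

$(1) \implies (2)$. The minimal tensor product preserves inclusions.

$(2) \implies (3)$. Represent $\cl N$ faithfully and normally on $\cl H$. The map $s \otimes y \mapsto \pi_{\cl S}(s)y$ is UCP on $\cl S \otimes_{\cl A} \cl N'$, which by (2) is a subsystem of $\cl A \omax B(\cl H)$. Arveson's extension theorem gives a UCP map
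\[ \Theta: \cl A \omax B(\cl H) \to B(\cl H), \hspace{.3in} \Theta(s \otimes y) = \pi_{\cl S}(s)y \quad (s \in \cl S, \ y \in \cl N'). \]
The algebra $1 \otimes \cl N'$ lies in the multiplicative domain of $\Theta$. Therefore $\Theta(a \otimes 1)$ commutes with $\cl N'$ for each $a \in \cl A$, and so it belongs to $\cl N$. Tightness now gives $\Theta(a \otimes 1) = \pi_{\cl S}(a)$.

Consequently, $\cl A \otimes 1$ also lies in the multiplicative domain, and $\Theta(1 \otimes x)$ commutes with $\pi_{\cl S}(\cl A)$ for each $x \in B(\cl H)$. Thus $x \mapsto \Theta(1 \otimes x)$ is a UCP projection of $B(\cl H)$ onto $\cl N'$. It follows that $\cl N'$ and $\cl N$ are injective.

$(3) \implies (1)$. Take a faithful representation of $\cl A \omax \cl B$, given by commuting representations $\rho$ and $\sigma$. Theorem \ref{thm:envelope}(1) provides a normal UCP map $\theta: \cl N \to \sigma(\cl B)'$ with $\theta\pi_{\cl S} = \rho$ on $\cl S$. Choose $\alpha_i$ and $\beta_i$ for $\cl N$ as above. Since $\theta\beta_i$ and $\sigma$ have commuting ranges, their product is UCP on $M_{n_i} \omax \cl B = M_{n_i} \omin \cl B$. Hence the maps
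\[ s \otimes b \mapsto \theta\beta_i\alpha_i\pi_{\cl S}(s) \, \sigma(b) \]
are UCP on $\cl S \omin \cl B$, and so is their pointwise weak$^*$ limit $s \otimes b \mapsto \rho(s)\sigma(b)$. That is, the identity map $\cl S \omin \cl B \to \cl S \otimes_{\cl A} \cl B$ is UCP. Its inverse is a restriction of the quotient map $\cl A \omax \cl B \to \cl A \omin \cl B$, so it is UCP as well.
\end{proof}

Next, we describe the test system $\cl R$. Let $U_1, U_2$ be the generators of $C^*(\mathbb F_2)$, let $E_{ij}$ denote matrix units, and set
\[ \cl S_2 = \mathrm{span}\{1, U_1, U_1^*, U_2, U_2^*\}, \hspace{.2in} \cl T_2 = \mathrm{span}\{1, E_{12}, E_{21}, E_{34}, E_{43}\} \subseteq M_4. \]
We take $\cl R = \cl S_2 \oplus_1 \cl T_2$, their coproduct \cite{Ka1}. It is spanned by copies of $\cl S_2$ and $\cl T_2$ which share only the scalars, and a UCP map on $\cl R$ is the same as a pair of UCP maps on $\cl S_2$ and $\cl T_2$. We need two known facts.
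\begin{itemize}
\item The systems $\cl S_2$ and $\cl T_2$ are dual to each other \cite{FP}, \cite[\S 10]{Ka1}. Concretely, $1 + \sum_{j} (a_j \otimes U_j + a_j^* \otimes U_j^*)$ is positive in $B(\cl H) \omin \cl S_2$ if and only if there is a UCP map on $\cl T_2$ with $E_{12} \mapsto a_1$ and $E_{34} \mapsto a_2$.
\item A $C^*$-algebra $\cl P$ has the WEP if and only if $\cl P \omin \cl S_2 = \cl P \omax \cl S_2$ \cite[\S 5]{Ka1}. This is Kavruk's form of a theorem of Kirchberg \cite{Ki}. For von Neumann algebras, the WEP is the same as injectivity.
\end{itemize}
Finite-dimensional systems which test the nuclearity of $C^*$-algebras were found in \cite{Ka2}. Part (1) of the next proposition is in that spirit, and part (2) is a standard generator argument (compare \cite{OZ}).

\begin{prop}\label{prop:test}
Let $\cl P$ be a von Neumann algebra containing isometries $v_1, v_2$ with $v_1v_1^* + v_2v_2^* = 1$.
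\begin{enumerate}
\item If every UCP map $\cl T_2 \to \cl P$ extends to a UCP map $M_4 \to \cl P$, then $\cl P$ is injective.
\item Every finite subset $F \subseteq \cl P$ lies in the $C^*$-algebra generated by two unitaries of $\cl P$.
\end{enumerate}
\end{prop}
\begin{proof}
Any $C^*$-algebra $\cl D$ containing $v_1$ and $v_2$ satisfies $\cl D \cong M_n(\cl D)$ for all $n$.

For (1), it therefore suffices to show that a positive element
\[ t = a_0 \otimes 1 + \sum_{j=1}^2 (a_j \otimes U_j + a_j^* \otimes U_j^*) \]
of $\cl P \omin \cl S_2$ is positive in $\cl P \omax \cl S_2$. Slicing with the canonical trace gives $a_0 \geq 0$. After adding $\varepsilon 1$ and conjugating by $(a_0 + \varepsilon)^{-1/2}$, we may assume $a_0 = 1$. Duality and the hypothesis give a UCP map $\psi: M_4 \to \cl P$ with $\psi(E_{12}) = a_1$ and $\psi(E_{34}) = a_2$. Then $t$ is the image under $\psi \otimes \id$ of
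\[ \begin{pmatrix} 1 & U_1 \\ U_1^* & 1 \end{pmatrix} \oplus \begin{pmatrix} 1 & U_2 \\ U_2^* & 1 \end{pmatrix} \in M_4(\cl S_2)^+, \]
so it is positive in the maximal tensor product.

For (2), let $\cl D = C^*(F, v_1, v_2)$. After scaling and adding scalars, we may choose self-adjoint generators $y_1, \ldots, y_n$ of $\cl D$ whose spectra are disjoint subsets of $(0, \pi)$. The $C^*$-algebra generated by the unitary $\mathrm{diag}(e^{iy_1}, \ldots, e^{iy_n}) \in M_n(\cl D)$ contains each $E_{jj} \otimes 1$ and $E_{jj} \otimes y_j$. This unitary and the cyclic shift therefore generate $M_n(\cl D) \cong \cl D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\cl A = C^*_u(\cl S)$. By (\ref{eq:universal}) and Theorem \ref{thm:cover}, items (1), (5), and (6) are equivalent. Also by (\ref{eq:universal}), item (1) gives $\cl S \omin \cl T = \cl S \oc \cl T$ for all $\cl T$, so it implies (2) and (4). Since (2) implies (3), two implications remain.

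$(3) \implies (6)$. Represent $\cl N = \cl N(\cl S)$ on $\cl H$ with infinite multiplicity, so that Proposition \ref{prop:test} applies to $\cl P = \cl N'$. Fix an embedding $\cl R \subseteq B(\cl K)$ and a UCP map $\gamma: \cl T_2 \to \cl P$.

Given a finite set $F \subseteq \cl P$, choose unitaries $u_1, u_2 \in \cl P$ with $F \subseteq C^*(u_1, u_2)$. Let $\gamma_F: \cl R \to \cl P$ be the UCP map which extends $\gamma$ and sends $U_j$ to $u_j$. The product of $\pi_{\cl S}|_{\cl S}$ and $\gamma_F$ is UCP on
\[ \cl S \oc \cl R = \cl S \oer \cl R \subseteq \cl A \omax B(\cl K), \]
so it extends to a UCP map $\Theta_F: \cl A \omax B(\cl K) \to B(\cl H)$. The contractions $1 \otimes U_j$ are sent to unitaries, so they lie in the multiplicative domain of $\Theta_F$. Hence $\Theta_F(\cl A \otimes 1)$ commutes with $F$.

Let $\Theta$ be a pointwise weak$^*$ cluster point of the net $(\Theta_F)$. Then $\Theta(\cl A \otimes 1) \subseteq \cl P' = \cl N$, so tightness gives $\Theta(a \otimes 1) = \pi_{\cl S}(a)$. As in the proof of Theorem \ref{thm:cover}, it follows that $x \mapsto \Theta(1 \otimes x)$ maps $B(\cl K)$ into $\cl P$. This map extends $\gamma$. Composing it with a UCP extension $M_4 \to B(\cl K)$ of the inclusion $\cl T_2 \subseteq \cl R \subseteq B(\cl K)$, we obtain a UCP extension $M_4 \to \cl P$ of $\gamma$. By Proposition \ref{prop:test}(1), $\cl P$ is injective, and hence so is $\cl N$.

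$(4) \implies (5)$. Since $\cl B \subseteq \cl C$ may be replaced by $M_n(\cl B) \subseteq M_n(\cl C)$, it suffices to consider the first matrix level. Suppose $t \in \cl S \otimes \cl B$ is positive in $\cl S \omax \cl C$, and let $\varepsilon > 0$. By (\ref{eq:max}), we have
\[ t + \varepsilon 1 = (\id \otimes \psi)(s), \]
where $s \in (\cl S \omin M_r)^+$ and $\psi: M_r \to \cl C$ is the completely positive map $E_{ij} \mapsto y_{ij}$. Let $\cl E \subseteq M_r$ be the span of the positive matrices $(f \otimes \id)(s)$, where $f$ ranges over the states of $\cl S$. Then $s \in \cl S \otimes \cl E$, and slicing the displayed equation shows that $\psi(\cl E) \subseteq \cl B$.

Let $e$ be the sum of finitely many positive matrices spanning $\cl E$. Every member of $\cl E$ is supported on the range of $e$. After restricting to this range, conjugating $s$ and $\cl E$ by $e^{-1/2}$, and replacing $\psi$ by $\psi(e^{1/2} \cdot e^{1/2})$, we may assume $e = 1$. Now $\cl E$ is an operator system, and (4) shows that $s$ is positive in $\cl S \oc \cl E$. Applying $\id \otimes \psi|_{\cl E}$, we find that $t + \varepsilon 1$ is positive in $\cl S \oc \cl B = \cl S \omax \cl B$. Since $\varepsilon$ was arbitrary, so is $t$.
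\end{proof}

Kavruk's theorem on (er, max) follows at once: such a system is both (er, c)-nuclear and (c, max)-nuclear, so it is (min, max)-nuclear. We also note that tightness cannot be replaced by the usual unique extension property.

\begin{exam}
A representation of $C^*_u(\cl T_2)$ with the unique extension property factors through the $C^*$-envelope of $\cl T_2$, so it generates a finite-dimensional algebra. However, $\cl T_2$ fails the lifting property \cite[Corollary 10.14]{Ka1}, so it is not $C^*$-nuclear. Therefore $\cl N(\cl T_2)$ is not injective.
\end{exam}

A different choice of cover handles a unital, possibly non self-adjoint, operator algebra $\cl U$. The norm of $\cl U \omax \cl B$ is defined using commuting pairs of unital completely contractive homomorphisms \cite{PaPo}. Following \cite{BD}, $\cl U$ is called $C^*$-nuclear if this norm is the minimal one for every $C^*$-algebra $\cl B$.

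\begin{cor}\label{cor:algebra}
A unital operator algebra $\cl U$ is $C^*$-nuclear if and only if the map $\cl U \omax \cl B \to \cl U \omax \cl C$ is isometric for every inclusion $\cl B \subseteq \cl C$ of $C^*$-algebras.
\end{cor}
\begin{proof}
Let $\cl A = C^*_{\mathrm{max}}(\cl U)$ be the $C^*$-algebra which is universal for unital completely contractive homomorphisms of $\cl U$. It is a cover of $\cl S = \cl U + \cl U^*$. An operator which commutes with a representation of $\cl B$ has an adjoint which does too, so $\cl U \omax \cl B \subseteq \cl A \omax \cl B$. Replacing $\cl B$ and $\cl C$ by matrix algebras over them, we may read both conditions in the statement completely isometrically. A unital complete isometry on $\cl U \otimes \cl B$ extends to a complete order embedding of $(\cl U \otimes \cl B) + (\cl U \otimes \cl B)^* = \cl S \otimes \cl B$. The two conditions are thus items (1) and (2) of Theorem \ref{thm:cover}.
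\end{proof}

\section{Limits and quotients}\label{sec:limits}

The minimal tensor product need not commute with inductive limits whose connecting maps are not embeddings. Condition (2) of Theorem \ref{thm:cover} avoids this difficulty, as it involves only the maximal one.

\begin{cor}\label{cor:limit}
An inductive limit of $C^*$-nuclear operator systems, along arbitrary UCP maps, is $C^*$-nuclear.
\end{cor}
\begin{proof}
Let $\cl S = \varinjlim \cl S_i$. Comparing universal properties gives
\[ C^*_u(\cl S) \omax \cl B = \varinjlim \, C^*_u(\cl S_i) \omax \cl B \]
for every $C^*$-algebra $\cl B$. Any $t \in M_n(\cl S \otimes \cl B)$ is the image of some $t_i \in M_n(\cl S_i \otimes \cl B)$. By (\ref{eq:universal}), its maximal norm is the limit of the maximal norms of the images $t_j \in M_n(\cl S_j \otimes \cl B)$. These norms do not change when $\cl B$ is enlarged to $\cl C$. Hence $\cl S \omax \cl B \to \cl S \omax \cl C$ is a unital complete isometry, and Theorem \ref{thm:main} applies.
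\end{proof}

In finite dimensions, this has a geometric consequence. For a tuple ${\sf T} \in B(\cl H)^d$, let $\cl S_{\sf T}$ be the operator system it generates. Its matrix range $\cW({\sf T})$ has levels $\cW_k({\sf T})$, consisting of the images of ${\sf T}$ under UCP maps into $M_k$. We use the following results.
\begin{itemize}
\item There is a UCP map sending ${\sf T}$ to ${\sf Q}$ if and only if $\cW({\sf Q}) \subseteq \cW({\sf T})$ \cite[Theorem 5.1]{DDSS}.
\item If $0$ is interior to $\cW_1({\sf T})$, then the polar dual $\cW({\sf T})^\circ$ is the matrix range of a tuple generating the dual operator system $\cl S_{\sf T}^*$ \cite[Proposition 2.1]{PP}.
\item If, in addition, $\cl S_{\sf T}$ has the lifting property, then for each $r > 1$ there is a $k$ such that every matrix tuple ${\sf X}$ with $\cW_k({\sf X}) \subseteq \cW_k({\sf T})$ lies in $r \, \cW({\sf T})$ \cite[Theorem 3.3]{PP}.
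\end{itemize}

\begin{cor}\label{cor:dini}
Let ${\sf T}$ and ${\sf T}^{(n)}$ be $d$-tuples such that $0$ is interior to $\cW_1({\sf T})$ and each $\cl S_{{\sf T}^{(n)}}$ is $C^*$-nuclear. Suppose the sets $\cW({\sf T}^{(n)})$ form a monotone sequence which converges to $\cW({\sf T})$ at each level. Then $\cl S_{\sf T}$ is $C^*$-nuclear, and the convergence is uniform over all levels. That is, for each $r > 1$ and all large $n$,
\[ r^{-1} \, \cW({\sf T}) \subseteq \cW({\sf T}^{(n)}) \subseteq r \, \cW({\sf T}). \]
\end{cor}
\begin{proof}
Suppose the sequence decreases. The maps ${\sf T}^{(n)} \mapsto {\sf T}^{(n+1)}$ are UCP, and their inductive limit is generated by a tuple with matrix range $\bigcap_n \cW({\sf T}^{(n)}) = \cW({\sf T})$. This limit is therefore $\cl S_{\sf T}$, which is $C^*$-nuclear by Corollary \ref{cor:limit}. In particular, it has the lifting property.

Given $r > 1$, choose $k$ as above. The compact sets $\cW_k({\sf T}^{(n)})$ decrease to $\cW_k({\sf T})$, which lies in the interior of $r \, \cW_k({\sf T})$. For large $n$, we thus have $\cW_k({\sf T}^{(n)}) \subseteq r \, \cW_k({\sf T})$, and hence $\cW({\sf T}^{(n)}) \subseteq r^2 \, \cW({\sf T})$. This proves the decreasing case.

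For the increasing case, we recall why the dual of a finite-dimensional $C^*$-nuclear system $\cl S$ is $C^*$-nuclear. A positive element of $\cl S^* \omin \cl B$ has the form $(\id \otimes \phi)(t_0)$, where $\phi: \cl S \to \cl B$ is completely positive and $t_0 \in (\cl S^* \omin \cl S)^+$ corresponds to the identity map. Since $t_0$ is positive in $\cl S^* \oc \cl S$, its image is positive in $\cl S^* \omax \cl B$.

If the sequence increases, then $0$ is eventually interior to $\cW_1({\sf T}^{(n)})$, and the polar duals decrease to $\cW({\sf T})^\circ$. We apply the decreasing case to them and then dualize again, using the bipolar theorem \cite{EW}.
\end{proof}

Neither the lifting property nor $1$-exactness alone gives uniform convergence. Every matrix range is the decreasing limit of the maximal matrix convex sets over its levels, whose systems have the lifting property. It is also the increasing limit of the minimal ones, whose systems are $1$-exact. By \cite[Theorem 1.1]{PP}, these limits need not be uniform.

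Next, although $\cl S^{**}$ is not in general an algebra, it still determines whether $\cl S$ is $C^*$-nuclear.

\begin{cor}
Suppose there are UCP maps $\phi: \cl T \to \cl S^{**}$ and $\psi: \cl S \to \cl T^{**}$ such that $\widetilde\psi \circ \phi$ is the inclusion of $\cl T$ in $\cl T^{**}$. If $\cl S$ is $C^*$-nuclear, then so is $\cl T$. In particular, this holds if $\cl S^{**}$ and $\cl T^{**}$ are isomorphic as dual operator systems.
\end{cor}
\begin{proof}
Let $j: \cl S \to \cl N(\cl S)$ and $k: \cl T \to \cl N(\cl T)$ be the canonical maps. There are normal UCP maps $\Phi: \cl N(\cl T) \to \cl N(\cl S)$ and $\Psi: \cl N(\cl S) \to \cl N(\cl T)$ with $\Phi k = \widetilde j \phi$ and $\Psi j = \widetilde k \psi$. By normality, $\Psi \widetilde j = \widetilde k \widetilde\psi$, so $\Psi\Phi k = k$. Tightness gives $\Psi\Phi = \id$. Therefore injectivity passes from $\cl N(\cl S)$ to $\cl N(\cl T)$.
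\end{proof}

Finally, the theorem of Choi and Effros that nuclearity passes to quotients \cite{CE2} extends to operator algebras.

\begin{cor}
Let $\cl U$ be a $C^*$-nuclear unital operator algebra, and let $\cl J$ be a proper closed ideal with a contractive approximate identity. Then $\cl U / \cl J$ is $C^*$-nuclear.
\end{cor}
\begin{proof}
Let $\cl A = C^*_{\mathrm{max}}(\cl U)$. The universal property gives $C^*_{\mathrm{max}}(\cl U / \cl J) = \cl A / \cl I$, where $\cl I$ is the closed ideal generated by $\cl J$. Let $q: \cl A \to \cl A/\cl I$ be the quotient map. The approximate identity converges weak$^*$ to the unit $e$ of $\cl J^{\perp\perp} \subseteq \cl A^{**}$. This is a contractive idempotent commuting with $\cl U$, so it is a central projection of $\cl A^{**}$, and $\cl I \subseteq e\cl A^{**}$.

Suppose $\pi: \cl A / \cl I \to \cl M$ is tight for $q(\cl U + \cl U^*)$, and let $\psi: \cl A \to \cl M$ be a UCP map agreeing with $\pi q$ on $\cl U$. Then $\psi$ vanishes on $\cl J$, so $\widetilde\psi(e) = 0$. By the Schwarz inequality, $\psi$ vanishes on $\cl I$. Thus $\psi$ factors through $q$, and tightness of $\pi$ gives $\psi = \pi q$. This shows that $\pi q$ is tight, so $\cl M$ is injective by Theorem \ref{thm:cover}. The same theorem, applied to the cover $\cl A / \cl I$, shows that $\cl U / \cl J$ is $C^*$-nuclear.
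\end{proof}

Theorem \ref{thm:main} completes the list of nine nuclearity properties, but it does not decide every relation among them. In particular, we do not know whether $1$-exactness and the OSLLP together force $\cl N(\cl S)$ to be injective.

\end{document}
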